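# Maximal Gauge Groups of 4D, N=1 Type I String Vacua on Gepner Models

Claude

*Autonomous unpublished manuscript*

**Abstract**

We determine the largest Chan–Paton gauge groups that Recknagel–Schomerus branes can carry in supersymmetric type I compactifications on a number of Gepner models. On $\mathbb P_{1,2,18,42,63}[126]$ we construct a tadpole-free vacuum of rank $376$, compute its massless open string spectrum, and prove that this rank is optimal for the model. We also find the optimum for each of the seven models with only odd levels, where it never exceeds $38$.

## 1. Introduction

In ten dimensions tadpole cancellation fixes the rank of the type I gauge group to be sixteen. On a Calabi–Yau threefold the orientifold plane also carries five-brane charge, and the rank can be larger. At Gepner points [2] the world sheet theory is solvable, so one can ask exactly how large it can become.

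Following work in six dimensions [3], Blumenhagen and Wißkirchen constructed four dimensional type I vacua of this kind [1]. They obtained $SO(12)\times SO(20)$ on an orbifold of the quintic. On an orbifold of $\mathbb P_{1,1,1,3,3}[9]$ a computer search gave $SO(8)^4\times SO(4)^3$, of rank $22$, and they left open whether this was the maximum.

The construction was later developed in terms of Recknagel–Schomerus (RS) branes [4], first for odd levels [5,6] and then for arbitrary levels [7,8]. Blumenhagen showed that sixteen is the maximal rank on the quintic and gave further examples of high rank with odd levels [6]. Brunner, Hori, Hosomichi and Walcher counted all solutions for the quintic and for $\mathbb P_{1,1,2,2,2}[8]$ [7]. Other work has addressed Standard Model spectra [9] and models without Kähler moduli [10]. Already for $\mathbb P_{1,1,2,2,2}[8]$ there are about $10^{13}$ solutions, so enumeration does not reach large levels.

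Here we avoid enumeration. A linear combination of the tadpole conditions in which every brane has coefficient at least one bounds the number of branes. We give such combinations in closed form, together with solutions that saturate them. The main result is a vacuum on the Gepner model with levels $(1,5,61,124)$ and gauge group

$$
\begin{aligned}
&SO(64)\times SO(60)\times SO(56)\times SO(48)^4\times SO(44)\times SO(40)^2\\
&\quad\times SO(36)\times SO(32)^4\times SO(24)\times SO(20)\times SO(16)^3 .
\end{aligned}\tag{1.1}
$$

Its rank is $376$, and no supersymmetric type I configuration of RS branes in this model has a larger one. We know of no Gepner orientifold of comparable rank in the literature. Geometric O3/O7 orientifolds can accommodate more branes [11], but have no exact world sheet description. Throughout, rank refers to the Chan–Paton group, and all upper bounds concern RS branes and their resolved constituents.

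Section two sets up the tadpole conditions and the bound. Section three solves the problem for all models with odd levels, and section four settles the question left open in [1]. The vacuum (1.1) is constructed in section five.

## 2. Type I descendants of Gepner models

### 2.1. The tadpole conditions

This subsection puts known results [4,7,8] into the form we need. We use the Landau–Ginzburg description [12,13], where the signs are easiest to follow.

Take five minimal models of levels $k_i\ge0$, and set $h_i=k_i+2$, $H={\rm lcm}(h_i)$ and $w_i=H/h_i$, with $\sum_iw_i=H$. The Gepner model is the orbifold of $W=\sum_ix_i^{h_i}$ by $J:x_i\to e^{2\pi i/h_i}x_i$.

An RS brane is a tensor product of factorizations $x_i^{n_i}\cdot x_i^{h_i-n_i}$ with $1\le n_i\le h_i/2$, together with a character of the orbifold group. If $n_i=h_i/2$ for at least two factors, the brane splits into resolved constituents [7]. We always count elementary constituents.

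The type I projection combines $\Omega$ with

$$x_i\to\sigma_ix_i,\qquad \sigma_i=q^{w_i},\qquad q^H=-1 .$$

These maps reverse the sign of $W$ and act trivially on the weighted projective space. With $[n]_\sigma=(\sigma^n-\sigma^{-n})/(\sigma-\sigma^{-1})$, define

$$b(q)=\prod_i[n_i]_{\sigma_i},\qquad \Gamma(q)=\prod_i\frac1{1-\sigma_i},\qquad \Delta(q)=\prod_i(\sigma_i-\sigma_i^{-1}).\tag{2.1}$$

Call the sector twisted by $g$ *narrow* if $g_i\ne1$ for all $i$. It contains one R-R ground state. In all models below either $H$ is odd or one level is zero, and then every narrow $g$ has the form $\sigma^2$.

The other sectors give no conditions on unresolved branes. These branes have no charge there, because the bulk–boundary supertrace of an untwisted factor $x^n\cdot x^{h-n}$ vanishes. The crosscap could reach such a sector only through a factor with $\sigma_i=-1$. That factor has odd level, and hence no neutral untwisted R-R ground state.

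In a narrow sector the charge of a brane is $\pm\prod_i(1-g_i^{n_i})$ times its character [12]. This can be written as

$${\rm ch}\,B=q^M\,\Delta\, b,\qquad M\in\mathbb Z_{2H}.$$

For even $H$ one has $M\equiv\sum_iw_i(n_i-1)$ mod $2$. The central charge is the value at $q=e^{i\pi/H}$, where $b>0$. Supersymmetry therefore requires all branes to have the value of $M$ selected by the crosscap. For odd $H$ all choices of this value are equivalent. For even $H$ there are two descendants, with $M$ even and $M$ odd.

For two branes with equal $M$, the index theorem [12] gives the annulus trace

$${\rm Tr}_{B,B'}(-1)^Fg=\frac{\overline{{\rm ch}\,B}\ {\rm ch}\,B'}{\prod_i(1-g_i)}=-\Delta\,b\,b',\tag{2.2}$$

where we used $\prod_i(1-g_i)=\Delta=-\overline\Delta$.

In one factor, the open string ground states on a brane are the bosons $x^j$ and the fermions $x^j\eta$, with $0\le j<n$ and
$\eta=\left(\begin{smallmatrix}0&1\\-x^{h-2n}&0\end{smallmatrix}\right)$.
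The parity $P_\sigma$ is graded transposition combined with $x\to\sigma x$ [13]. Normalized to fix the identity, it multiplies these states by $\sigma^j$ and $-\sigma^{j-n}$. The Möbius trace is thus

$${\rm Tr}_B(-1)^FP_\sigma=\prod_i\sum_{j=-n_i}^{n_i-1}\sigma_i^{\,j}=-\Delta\,b\,\Gamma .\tag{2.3}$$

Tadpole cancellation equates (2.2), summed over the background branes, to four times (2.3), summed over the parities with $\sigma^2=g$. For even $H$ these parities are $q$ and $-q$, and $b(-q)=(-1)^Mb(q)$. Hence, in every narrow sector,

$$\sum_BN_B\,b_B(q)=\begin{cases}4\,\Gamma(q)&H\text{ odd},\\[2pt] 4\,\big(\Gamma(q)+(-1)^M\Gamma(-q)\big)&H\text{ even}.\end{cases}\tag{2.4}$$

The factor $4$ comes from the four flat directions. Its sign is the one for which states with $P=+1$ have antisymmetric Chan–Paton matrices, in accordance with the anomaly $n-4$ of the antisymmetric tensor of $SU(n)$. Since (2.3) holds with the same $\Gamma$ for all branes that do not split, each stack of them carries $SO(N_B)$. All multiplicities found below are even, so the global anomalies detected by $Sp(2)$ probe branes [14] vanish as well.

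The normalization for even levels can be checked on the two-torus $x^2+y^4+z^4$, with $16$ in place of $4$. The right hand side of (2.4) then has modulus $16\sqrt2$ or $16$. This gives $32$ resolved branes with $b=1/\sqrt2$, or $16$ branes with $b=1$. These are the familiar numbers without and with a discrete $B$-field.

For odd $h$ and $\sigma^h=-1$ one has

$$\frac1{1-\sigma}=\sigma^{(h-1)/2}\Big[\frac{h-1}2\Big]_\sigma .\tag{2.5}$$

If all levels are odd, the phases multiply to $q^{2H}=1$ and $\Gamma=\prod_i[(h_i-1)/2]_{\sigma_i}$. This is the known $SO(4)$ solution [1,7,8].

### 2.2. A bound on the rank

Let $N=\sum_BN_B$ count all branes, including their images. Whether the gauge factors are orthogonal, symplectic or unitary, the rank is at most $N/2$.

Suppose $\ell$ is a linear combination of evaluations in narrow sectors, with $\ell(b)\ge1$ for every supersymmetric brane. Applying it to (2.4) gives

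$$N\le \ell\big(\text{right hand side of (2.4)}\big).\tag{2.6}$$

Equality holds for any solution that uses only branes with $\ell(b)=1$. This is linear programming duality, used as in Delsarte's bound for codes [15]. What has to be found is $\ell$.

Let $H$ be odd, and write $q=e^{i\theta}$ with $\theta=\pi a/H$, $a$ odd and $0<a<H$. Call $\theta$ *forbidden* if its sector is not narrow, that is, if $\cos(w_i\theta/2)=0$ for some $i$. With $[n]=[n]_q$ and $c_u=q^u+q^{-u}$, we have

$$c_u[n]=[n+u]+[n-u],\qquad[-n]=-[n],\qquad[H-n]=[n].\tag{2.7}$$

In narrow sectors, a factor with $h_i=3$, $5$ or $7$ and weight $w$ gives the further relation

$$c_w=1,\qquad c_w^2=c_w+1,\qquad c_{3w}-c_{2w}+c_w=1,\tag{2.8}$$

respectively. Each follows from $(\sigma^h+1)/(\sigma+1)=0$.

For any function with $L(H-n)=L(n)$, put

$$\widehat L(\theta)=\sum_{n=1}^{H-1}L(n)\sin n\theta,\qquad \ell(f)=\frac2H\sum_\theta\widehat L(\theta)\,\sin\theta\,f(\theta).$$

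Orthogonality of the sines gives $\ell([n])=L(n)$. We may use $\ell$ in (2.6) provided $\widehat L$ vanishes at all forbidden angles.

Step functions supply such $L$. For $0\le s<H/2$, let $E_s(n)=1$ if $s<n<H-s$ and $E_s(n)=0$ otherwise. For $H/2<s<H$, let $E_s=-E_{H-1-s}$. In both cases $\widehat E_s=\cos((s+\frac12)\theta)/\sin\frac\theta2$.

For a set $U$ of positive integers, let $L_U$ be the sum of $E_s$ over the subset sums $s$ of $U$, including $s=0$. Then

$$\widehat L_U(\theta)=\frac{\cos\big(\frac\theta2(1+\sum_{u\in U}u)\big)}{\sin\frac\theta2}\prod_{u\in U}2\cos\frac{u\theta}2 .\tag{2.9}$$

Positivity is checked with (2.7). Assume $L(n)\ge1$ for $0<n<H$, and let $u<H/2$. Then for all $0<n<H/2$,

$$
\begin{aligned}
\ell(c_u[n])&\ge1&&\text{if }L(u+m)-L(u-m)\ge1\text{ for }0<m<u,\\
\ell((1+c_u)[n])&\ge1&&\text{if }L(u+m)-L(u-m)\ge0\text{ for }0<m<u .
\end{aligned}\tag{2.10}
$$

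These cases will suffice. A factor of weight $w$ contributes $[2]_{q^w}=c_w$ or $[3]_{q^w}=1+c_{2w}$ for its lowest nontrivial labels. Products from factors of equal level decompose with non-negative coefficients by the $SU(2)$ fusion rules.

## 3. Type I on the models with odd levels

There are seven Gepner models with only odd levels [6]. The nine-factor model $(1^9)$ has a single supersymmetric brane, and its only solution is $Sp(4)$ [1,8]. For the other six we use the functions in Table 1.

| $H$ | $U$ | $L_U(1),\dots,L_U(\frac{H-1}2)$ |
|---|---|---|
| 5 | $\emptyset$ | $1,1$ |
| 9 | $\{3\}$ | $1,1,1,2$ |
| 15 | $\{3,5\}$ | $1,1,1,2,2,3,2$ |
| 21 | $\{3,7\}$ | $1,1,1,2,2,2,2,3,3,3$ |
| 45 | $\{5,9\}$ | $1$ for $n\le5$, $2$ for $6\le n\le9$, $3$ for $10\le n\le14$, $4$ for $n\ge15$ |

**Table 1:** *functionals for the models with odd levels*

By (2.9), each $\widehat L_U$ vanishes at the forbidden angles. For $H=45$, the angles forbidden by the weight $15$ are zeros of the first cosine, since $1+5+9=15$.

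We next check $\ell(b)\ge1$.

- For $H=5$ and $9$, every $b$ is a sum of terms $[n]$.
- For $H=15$, the terms $c_3[n]$ also occur. For $H=21$, the terms $c_3[n]$ and $(1+c_6)[n]$ also occur. The conditions (2.10) can be read off Table 1.
- For $H=45$, the level seven factor contributes $1$, $c_5$, $1+c_{10}$ or $[4]_{q^5}=1+c_5$, and the level three factor contributes $1$ or $c_9$. For $n=1,\dots,22$,
$$\ell(c_9[n])=1,1,1,2,2,3,3,3,4,5,5,5,5,5,6,6,6,6,7,7,7,6 .$$
Both this sequence and $L_U$ satisfy the first condition in (2.10) for $u=5$ and the second for $u=10$.

It remains to expand $\Gamma$ in branes with $\ell(b)=1$, using (2.7) and (2.8).

For $H=5$ we have $\Gamma=[2]^5=3+5[2]$. For $H=9$ we have $\Gamma=[4]^3=1+2[2]+3[3]+4[4]$, and $c_3=1$ gives $[4]=1+[2]$.

For $H=15$, applying $c_3^2=c_3+1$ to $[7]$ gives $[7]=c_3(1+[2])$. The relation $c_5=1$ gives $[7]=[2]+[3]$, whence $(1+[2])^2=2+c_3+c_3^2[2]$. These identities evaluate $\Gamma=c_3^3[7]$ and $\Gamma=c_3[7]^2$ for the two models.

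For $H=21$,

$$\Gamma=(1+c_6)^2[10]=[4]+[5]+[7]+[8]+2[10].$$

The relations (2.8) give $[8]=1+[6]$, $[10]=[3]+[4]$ and $[6]+[7]=[3]+2[4]+[5]-[2]-2$. We then substitute $[4]=c_3+[2]$ and $[5]=c_3[2]+1$.

For $H=45$,

$$\Gamma=c_9(1+c_5)[22]=[8]+[9]+[13]+[14]+[18]+[19].$$

Applying $c_9^2=c_9+1$ to $[22]$ gives $[13]+[14]=[4]+[5]+[22]$. With $c_{15}=1$ this leads to

$$\Gamma=[3]+2[4]+[5]+[7]+2[8]+[9]+[11]+[12].$$

We then use $[u+m]=c_u[m]+[u-m]$, first for $u=9$ and then for $u=5$.

The results are in Table 2. Each term is a brane with $\ell(b)=1$, and its multiplicity is four times its coefficient. By (2.6), the ranks shown are maximal.

| levels | $\Gamma$ | gauge group | rank |
|---|---|---|---|
| $(3,3,3,3,3)$ | $3+5[2]$ | $SO(12)\times SO(20)$ | 16 |
| $(1,3,3,3,13)$ | $2+2[2]+c_3(3+3[2])$ | $SO(8)^2\times SO(12)^2$ | 20 |
| $(1,1,7,7,7)$ | $5+6[2]+3[3]$ | $SO(20)\times SO(24)\times SO(12)$ | 28 |
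| $(1,1,5,5,19)$ | $1+4[2]+3[3]+c_3(5+2[2])$ | $SO(4)\times SO(16)\times SO(12)\times SO(20)\times SO(8)$ | 30 |
| $(1,1,3,7,43)$ | $1+2[2]+3[3]+3[4]+[5]+c_5(1+2[2]+2[3]+[4])+c_9([2]+[3])$ | $SO(12)^2\times SO(8)^3\times SO(4)^6$ | 36 |
| $(1,1,3,13,13)$ | $4+3[2]+c_3(7+5[2])$ | $SO(16)\times SO(12)\times SO(28)\times SO(20)$ | 38 |

**Table 2:** *gauge groups of maximal rank for odd levels*

The first row is known [1,6,7], and other rows may coincide with examples in [6]. The new statement is that none of them can be exceeded.

The bounds also hold for every orbifold of these models by a group $G\ni J$ of phase symmetries with unit determinant and no discrete torsion. Such a group has odd order, so each $g\in G$ has a unique parity $\sigma=-g^{1/2}$ with $g^{1/2}\in G$. A supersymmetric brane now carries a character $\chi$ of $G/\langle J\rangle$, and (2.4) becomes

$$\sum_BN_B\,\chi_B(g)\,b_B=4\Gamma .\tag{3.1}$$

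For $g\in\langle J\rangle$ these are the conditions we have just used. Thus $38$ is the largest rank for all models with odd levels and all these orbifolds.

## 4. Type I on the $\mathbb Z_3$ orbifold of $\mathbb P_{1,1,1,3,3}[9]$

The orbifold of $(1,1,7,7,7)$ studied in [1] acts on two level seven fields by $e^{\pm2\pi i/3}$. In a narrow sector each level seven factor has $[2]=y$, $[3]=y^2-1$ and $[4]=1+y$, where $y$ is a root of $y^3-3y-1$.

In the six narrow sectors of $\langle J\rangle$, the three factors have the same root. In the remaining twelve they have three distinct roots, with every ordering occurring equally often, and there $\Gamma=\prod_j(1+y_j)=-1$. The $4^3=64$ Chan–Paton labels of [1] are the branes with $\chi=1$.

Consider these branes first. Define $\ell_0$ from the sectors of $\langle J\rangle$ by

$$\ell_0(1)=\ell_0([3])=\tfrac23,\qquad \ell_0([2])=1 .$$

Let $\langle b\rangle$ be the average over the other twelve sectors, and put $\ell(b)=\ell_0(b)+\frac13\langle b\rangle$. Since $[4]=1+[2]$, it suffices to test labels $n_i\le3$.

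For the labels $(1,1,1)$, $(2,1,1)$, $(3,1,1)$ and $(2,2,1)$, in any order, the pair $(\ell_0,\langle b\rangle)$ equals

$$(\tfrac23,1),\qquad(1,0),\qquad(\tfrac23,1),\qquad(\tfrac43,-1).$$

So $\ell=1$ in each case. For all other labels the fusion rules give $\ell_0\ge\frac83$, the minimum being attained by $[2][3]=1+2[2]$. At the three roots, $\max(1,|y|,|y^2-1|)$ is at most $2.54$, $1.54$ and $1$. Hence $|\langle b\rangle|<4$ and $\ell>1$.

It follows that

$$N\le4\,\ell_0(5+6[2]+3[3])-\tfrac43=44 .$$

Equality is reached with eight branes $(1,1,1)$, eight for each ordering of $(2,1,1)$, and four for each ordering of $(2,2,1)$. This is the group $SO(8)^4\times SO(4)^3$ of [1], which is therefore of maximal rank among the $64$ labels considered there.

Branes with $\chi\ne1$ do better. They come in conjugate pairs, carry unitary groups, and have $\chi+\bar\chi=-1$ in the twelve sectors. Take

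- eight neutral branes and six conjugate pairs with label $(1,1,1)$,
- eight neutral branes for each ordering of $(2,1,1)$,
- two conjugate pairs for each ordering of $(3,1,1)$.

In the sectors of $\langle J\rangle$ the total charge is $20+24[2]+12[3]=4\Gamma$. In the others it is

$$8-6+8\sum_jy_j-2\sum_j(y_j^2-1)=-4=4\Gamma .$$

The gauge group is $SO(8)^4\times U(6)\times U(2)^3$. Its rank is $28$, which is maximal by section three. The abelian factors may acquire Green–Schwarz masses, but the semisimple part alone has rank $24$.

## 5. Type I on $\mathbb P_{1,2,18,42,63}[126]$

We now take the levels $(0,1,5,61,124)$, so that $h=(2,3,7,63,126)$ and $w=(63,42,18,2,1)$. The narrow sectors are $q=e^{i\pi a/126}$ with $a$ prime to $42$.

Put $z=q^2=e^{i\theta}$. In this section $[n]$ and $c_u$ refer to $z$. Since $z^{63}=-1$, subsection 2.2 applies with $H$ replaced by $63$. The forbidden angles are $\theta=\pi a/63$ with $3\mid a$ or $7\mid a$. The relations (2.8) read

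$$c_{21}=1,\qquad c_{27}-c_{18}+c_9=1 .\tag{5.1}$$

The level five factor contributes $\gamma_p$ with $p=1,2,3$, where

$$\gamma_1=1,\qquad\gamma_2=\alpha=c_9,\qquad\gamma_3=\beta=1+c_{18}.$$

### 5.1. The upper bound

Using (2.5) for the three odd levels and $q^{126}=-1$, we find

$$\Gamma(q)=-q^{32}\,\beta\,[31]\,\frac{1+q^{63}}{2(1-q)} .$$

Therefore

$$\Gamma(q)+\Gamma(-q)=\beta[31]\,[31]_q,\qquad \Gamma(q)-\Gamma(-q)=\beta[31]\,[32]_q .$$

We also have $[2r+1]_q=[r]+[r+1]$ and $[2r]_q=(q+q^{-1})[r]$.

For even $M$ the label $n_5=2r+1$ is odd, and (2.4) becomes

$$\sum_BN_Bb_B=4X,\qquad X=\beta\,[31]\,\big([15]+[16]\big),\tag{5.2}$$

with $b=\gamma_p[n]([r]+[r+1])$. The only branes that split have $n_5=63$. They have two constituents, each with half the charge, namely $\gamma_p[n][31]$.

For odd $M$ the label $n_5=2r$ is even. After division by $q+q^{-1}$, the charges are $\gamma_p[n][r]$ and the right hand side of (2.4) is $4\beta[31][16]$.

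In either case, fusion turns the charge of every elementary brane into a non-empty sum of terms $\gamma_p[j]$ with $1\le j\le31$.

Now take $L=L_{\{9,21\}}+\delta$. Here $\delta(21)=1$, $\delta(18)=\delta(24)=-1$, and $\delta(n)=0$ for all other $n\le31$. The values are

| $n$ | 1–9 | 10–17 | 18 | 19, 20 | 21–23 | 24 | 25–30 | 31 |
|---|---|---|---|---|---|---|---|---|
| $L(n)$ | 1 | 2 | 1 | 2 | 3 | 2 | 3 | 4 |

By (2.9), $\widehat L_{\{9,21\}}$ vanishes at the forbidden angles. So does

$$\widehat\delta=2\sin(21\theta)\,(1-2\cos3\theta).$$

Indeed, the sine vanishes if $3\mid a$, and the bracket vanishes if $7\mid a$ but $3\nmid a$.

Moreover $L(9+m)-L(9-m)=1$ for $0<m<9$, and $L(18+m)\ge2\ge L(18-m)$ for $0<m<18$. By (2.10), $\ell(\gamma_p[j])\ge1$ for all $p$ and $j$. Hence $\ell(b)\ge1$ for every brane, and

$$N\le4\,\ell(X).\tag{5.3}$$

For odd $M$ the bound is strictly smaller, since $\ell(\beta[31][15])\ge1$.

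### 5.2. A vacuum of rank 376

The table shows that the twenty charges

$$[1],\dots,[9],\qquad\alpha[1],\dots,\alpha[9],\qquad\beta[1],\ \beta[2]\tag{5.4}$$

all have $\ell=1$. They belong to branes with $n_5=1$, which do not split. We now expand $X$ in them.

Fusion and $[63-j]=[j]$ give $[31][n]=\sum_{j=32-n}^{31}[j]$, so that

$$X=\beta\Big([16]+2\sum_{j=17}^{31}[j]\Big).$$

Inserting $\beta[j]=[j]+[45-j]+[j-18]$ yields

$$X=[2]+2\sum_{j=3}^{15}[j]+3[16]+4\sum_{j=17}^{28}[j]+3[29]+2[30]+2[31].$$

The first relation in (5.1) gives $[21+m]=[m]+[21-m]$. After using it for $m=1,\dots,10$, the coefficients of $[1],\dots,[21]$ are

$$4,5,6,6,6,6,6,5,4,\quad4,4,4,5,6,6,7,8,\quad8,8,8,4 .$$

From (2.7) we have

$$
\begin{aligned}
&[9+m]=\alpha[m]+[9-m]\qquad(1\le m\le9),\\
&[19]=\beta[1]+\alpha[8],\qquad[20]=\beta[2]+\alpha[7].
\end{aligned}\tag{5.5}
$$

The second relation in (5.1), multiplied by $[3]$, reads

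$$[30]-[24]-[21]+[15]+[12]-[6]-[3]=0 .$$

With $[30]=[9]+[12]$, $[24]=[3]+[18]$ and (5.5), it becomes

$$[18]+[21]=[9]+[6]-[3]+2\alpha[3]+\alpha[6].\tag{5.6}$$

We use (5.6) four times to remove $[21]$, and apply (5.5) to all remaining terms above $[9]$. The result is

$$
\begin{aligned}
X={}&12[1]+12[2]+8[3]+12[4]+11[5]+14[6]+10[7]+9[8]+8[9]\\
&+\alpha\big(4[1]+4[2]+12[3]+5[4]+6[5]+10[6]+15[7]+16[8]+4[9]\big)\\
&+\beta\big(8[1]+8[2]\big).
\end{aligned}\tag{5.7}
$$

All coefficients are positive integers, and they add up to $188$. Multiplying by four gives the solution of (5.2) shown in Table 3. The entry $(p,n)$ refers to the RS brane with labels $n_i-1=(0,0,p-1,n-1,0)$.

| | $n=1$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $p=1$ | 48 | 48 | 32 | 48 | 44 | 56 | 40 | 36 | 32 |
| $p=2$ | 16 | 16 | 48 | 20 | 24 | 40 | 60 | 64 | 16 |
| $p=3$ | 32 | 32 | – | – | – | – | – | – | – |

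**Table 3:** *Chan–Paton multiplicities of the rank 376 vacuum*

There are $752$ branes, and the gauge group is (1.1). Since all charges in (5.4) have $\ell=1$, equation (5.7) also shows that $\ell(X)=188$. The bound (5.3) is thus saturated, and $376$ is the maximal rank over both type I descendants of the model.

### 5.3. The massless spectrum

Between labels $n$ and $n'$ of one factor there are two chiral primaries for each $l=|n-n'|,|n-n'|+2,\dots,n+n'-2$. One is bosonic, with $U(1)$ charge $l/h$. The other is fermionic, with charge $(h-2-l)/h$.

Massless chiral multiplets correspond to fermionic products of total charge one. The level zero factor has one neutral state of each statistics, so it merely supplies the required fermion number. In units of $1/63$, the charge condition for the branes in Table 3 is

$$21\epsilon+9\lambda+\mu+62\epsilon'=63 .$$

Here $\epsilon,\epsilon'\in\{0,1\}$ come from levels $1$ and $124$. The other two factors give $\lambda\in\{l_3,5-l_3\}$ and $\mu\in\{l_4,61-l_4\}$, with $l_3\le4$ and $l_4\le16$. The solutions are

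$$(\epsilon,\lambda,\mu,\epsilon')=(0,0,1,1),\ (0,1,54,0),\ (1,4,6,0),\ (0,2,45,0),\ (1,3,15,0).$$

The first requires $l_3=0$ and $l_4=1$. The next two require $l_3\in\{1,4\}$, with $l_4=7$ or $6$. The last two require $l_3\in\{2,3\}$, with $l_4=16$ or $15$. Since the stacks with $p=3$ have $n\le2$, this leaves the matter in Table 4.

| stacks $(p,n)$ and $(p',n')$ | number of such pairs | matter for each |
|---|---|---|
| $p=p'$, $\lvert n-n'\rvert=1$ | 17 | one bifundamental |
| $\lvert p-p'\rvert=1$, $n+n'\ge8$, $\lvert n-n'\rvert\le7$ | 64 | one bifundamental |
| $(2,8)$ and $(2,9)$ | 1 | one further bifundamental |
| $(2,9)$ with itself | 1 | $\mathbf{135}+\mathbf 1$ of $SO(16)$ |

**Table 4:** *massless open string chiral multiplets of the rank 376 vacuum*

The state in the last row is $x_3\eta_4$. Its parity is $-\sigma_3\sigma_4^{-9}=-1$, opposite to that of the gauge field, so it is a symmetric tensor. The spectrum is non-chiral, as expected for B-type RS branes in these models [6,7].

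## 6. Summary

We have bounded the number of branes in type I Gepner vacua by explicit linear combinations of the tadpole conditions, and found solutions that attain the bounds. The seven models with odd levels have maximal ranks $2$, $16$, $20$, $28$, $30$, $36$ and $38$. The rank $22$ found by Blumenhagen and Wißkirchen is optimal among their Chan–Paton labels, and it rises to $28$ once complex branes are admitted. With even levels the rank can be an order of magnitude larger: on $\mathbb P_{1,2,18,42,63}[126]$ the exact maximum is $376$.

We have not shown that $376$ is the largest value among all $168$ Gepner models. That would need a functional for each remaining model of large crosscap tension. The bounds also do not cover branes outside the RS class, such as the permutation branes used in [16]. These could be included by checking $\ell(b)\ge1$ on their charges and adjusting $\ell$ where it fails.
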